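\documentclass[10pt]{article}
\usepackage[margin=2.54cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ketbra}[1]{|#1\rangle\langle #1|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{\large\bfseries On privacy amplification, list guessing,\\
and a direct proof of the hypothesis-testing bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Renes's one-shot bounds on privacy amplification in terms of asymmetric hypothesis testing [arXiv:1708.05685, Theorem 1].
Each bound is obtained by turning one test into another.
For achievability, we average the advantage of the optimal distinguishers over the hash function, subtract a constant, and keep the positive part.
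Completing a single square then bounds the type-II error of the resulting test.
The source is never smoothed or truncated, and neither the Neyman-Pearson lemma nor a leftover hash lemma is invoked.
The same few lines remove the rounding from the original bound, improve its dependence on the slack parameter from quadratic to linear, and prove achievability against quantum side information.
\end{abstract}

\section{Introduction}
Guessing and distinguishing are the two basic ways of attacking a secret.
An eavesdropper who holds $Z$ may try to write down a short list that contains a correlated random variable $Y$.
Or she may be shown a key $f(Y)$ and try to tell it apart from a uniformly random one.
Privacy amplification~\cite{bbr} works because these attacks have about the same power: the number of key values that can be protected from the second is roughly the length of the list needed for the first.

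Renes gave a precise one-shot statement of this kind in Theorem 1 of \cite{renes}.
It bounds the optimal key size from both sides by the minimal type-II error $\beta_\alpha$ of a hypothesis test, which here can be read as a list length.
His achievability proof, like those of the related bounds of Renner and Wolf~\cite{rw}, Watanabe and Hayashi~\cite{wh}, and Yang, Schaefer, and Poor~\cite{ysp}, works on the distribution.
One removes its large probabilities, applies the leftover hashing argument~\cite{ill} to the remainder, and relates the cutoff to the quantity of interest.
For quantum $Z$ this plan has been carried out by Shen, Gao, and Cheng using pinching~\cite{sgc}, and more tightly by Regula and Tomamichel using smoothing over Hermitian operators~\cite{rt}.
Closest to the present paper is the recent work of Regula and Cheng~\cite{rc}, who recast the bound of \cite{rt} as an optimization over tests with a quadratic constraint.

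Here we work with tests from the start.
In \S\ref{sec:PA} we prove both of Renes's bounds from the definitions of $\beta_\alpha$ and the variational distance.
A short list gives a distinguisher, which is the converse.
Distinguishers for all hash functions give a short list, which is achievability.
The second construction is the main simplification, and \S\ref{sec:comparison} compares it with the earlier arguments.
In \S\ref{sec:more} we read off two further consequences, a sharper bound and the extension to quantum $Z$.

\section{Mathematical setup}
All alphabets are finite, and our notation is that of \cite{renes}.
A \emph{test} is a function $\Lambda$ with values in $[0,1]$, and $\langle\Lambda,P\rangle=\sum_x\Lambda(x)P(x)$.
The variational distance and the minimal type-II error are
\begin{align}
\delta(P,Q)&:=\max_\Lambda\,\langle\Lambda,P-Q\rangle\,,\\
\beta_\alpha(P,Q)&:=\min_\Lambda\,\{\langle\Lambda,Q\rangle:\langle\Lambda,P\rangle\geq\alpha\}\,,
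\end{align}
where $\Lambda$ ranges over tests.
In the latter, $Q\geq 0$ need not be normalized.
We write $R$ for the uniform distribution, $\id$ for the all-ones vector, $\id[\,\cdot\,]$ for an indicator, and $t_+$ for $\max\{t,0\}$.

It helps to think of a test $\Lambda(y,z)$ as the probability that the eavesdropper puts $y$ on her list after seeing $z$.
Then $\langle\Lambda,P_{YZ}\rangle$ is the probability that the list contains $Y$, while
$\langle\Lambda,\id_Y{\times}Q_Z\rangle=\sum_zQ_Z(z)\sum_y\Lambda(y,z)$ is its expected length when $z$ is drawn from $Q_Z$.

A random function $f$ into a set of size $K$ is \emph{two-universal}~\cite{cw} if $\Pr[f(y)=f(y')]\leq 1/K$ whenever $y\neq y'$.
A uniformly random function satisfies this with equality.

\section{Bounds on extractable randomness}
\label{sec:PA}
Fix $P_{YZ}$.
For $f:\mathcal Y\to\mathcal V$ with $|\mathcal V|=K$, the distance of the key $V=f(Y)$ from an ideal one is
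\begin{align}
\label{eq:Delta}
\Delta_f:=\delta(P_{VZ},R_V{\times}P_Z)
=\max_\Gamma\sum_{y,z}P_{YZ}(y,z)\Big(\Gamma(f(y),z)-\frac1K\sum_v\Gamma(v,z)\Big)\,.
\end{align}
We call the tests $\Gamma$ on $VZ$ \emph{distinguishers}.
Let $K_\eps(Y|Z)_P$ be the largest $K$ for which some $f$ has $\Delta_f\leq\eps$; the value $K=1$ always qualifies.

\begin{theorem}
\label{thm:PA}
Let $P_{YZ}$ and $Q_Z$ be arbitrary distributions and $0\leq\eps<1$. Then
\begin{align}
K_\eps(Y|Z)_P&\leq\frac1\eta\,\beta_{\eps+\eta}(P_{YZ},\id_Y{\times}P_Z)
&&\text{for }0<\eta\leq1-\eps\,,\label{eq:converse}\\
K_\eps(Y|Z)_P&\geq\frac{4\eta^2}{\eps-\eta}\,\beta_{\eps-\eta}(P_{YZ},\id_Y{\times}Q_Z)
&&\text{for }0<\eta<\eps\,.\label{eq:forward}
\end{align}
\end{theorem}

Optimizing over $\eta$ and $Q_Z$ and rounding \eqref{eq:forward} down gives Theorem 1 of \cite{renes}.
The endpoint values of $\eta$ allowed there are either trivial or defined only as limits, and the inequalities pass to these limits.
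For $\eps=1$ every $K$ qualifies and there is nothing to prove.

The idea of converting a distinguisher into a list comes from the correspondence between extractors and list-decodable codes, due to Trevisan~\cite{trevisan} and to Ta-Shma and Zuckerman~\cite{tz}.
In that correspondence the leftover hash lemma is the counterpart of the Johnson bound (see \cite{vadhan}), and the calculation in Lemma~\ref{lem:list} is a variant of the usual proofs of the Johnson bound and of Bessel's inequality.
The converse is the familiar remark that a function cannot lengthen a list.
The bound it gives is equivalent to \cite[Lemma 5]{ysp}, as shown in \cite{renes}.

\subsection{Proof of the converse}
Suppose $f$ has $K$ possible outputs and $\Delta_f\leq\eps$, and let $\Lambda$ be optimal in $\beta_{\eps+\eta}(P_{YZ},\id_Y{\times}P_Z)$.
Set $\Gamma(v,z)=\max_{y:f(y)=v}\Lambda(y,z)$, an empty maximum being zero.
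Then $\Gamma(f(y),z)\geq\Lambda(y,z)$ and $\sum_v\Gamma(v,z)\leq\sum_y\Lambda(y,z)$, so \eqref{eq:Delta} gives
\begin{align}
\eps\geq\langle\Lambda,P_{YZ}\rangle-\tfrac1K\langle\Lambda,\id_Y{\times}P_Z\rangle
\geq\eps+\eta-\tfrac1K\beta_{\eps+\eta}(P_{YZ},\id_Y{\times}P_Z)\,.
\end{align}
This is \eqref{eq:converse}. In particular, $K_\eps(Y|Z)_P$ is finite.\qed

\subsection{Proof of achievability}
\label{sec:ach}
For the other direction we score each candidate $y$ by how strongly the distinguishers prefer $f(y)$ to a random key, and list the candidates with high scores.

\begin{lemma}
\label{lem:list}
Let $f$ be two-universal with $K=N+1\geq2$ possible outputs, and suppose $\E\Delta_f\geq\eps$.
Then for every $s>0$ there is a test $\Lambda$ with
\begin{align}
\langle\Lambda,P_{YZ}\rangle\geq\eps-s
\qquad\text{and}\qquad
\sum_y\Lambda(y,z)\leq\frac N{16s}\quad\text{for all }z\,.
\end{align}
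\end{lemma}
\begin{proof}
Let $\Gamma_f$ be optimal in \eqref{eq:Delta}, let $U$ be uniform on $\mathcal V$ and independent of $f$, and define
\begin{align}
\label{eq:test}
a(y,z)=\E\big[\Gamma_f(f(y),z)-\Gamma_f(U,z)\big]\,,\qquad\Lambda=(a-s)_+\,.
\end{align}
Since $a\leq1$, $\Lambda$ is a test, and $\langle\Lambda,P_{YZ}\rangle\geq\langle a,P_{YZ}\rangle-s=\E\Delta_f-s\geq\eps-s$.

Now fix $z$ and drop it from the notation.
The random variables $e_y=K\,\id[f(y)=U]-1$ have mean zero, and with $g=\Gamma_f(U)-\frac12$, averaging over $U$ gives
\begin{align}
\label{eq:moments}
\E[g\,e_y]=a(y)\,,\qquad\E[e_ye_{y'}]=K\Pr[f(y)=f(y')]-1\,.
\end{align}
The last expression equals $N$ for $y=y'$ and is at most zero otherwise.
As $\Lambda\geq0$, the sum $w=\sum_y\Lambda(y)e_y$ therefore has $\E w^2\leq N\sum_y\Lambda(y)^2$.
Because $s=a(y)-\Lambda(y)$ wherever $\Lambda(y)\neq0$,
\begin{align}
\label{eq:square}
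s\sum_y\Lambda(y)=\sum_y\big(a(y)\Lambda(y)-\Lambda(y)^2\big)
\leq\E\Big[gw-\frac{w^2}N\Big]\leq\frac N4\,\E g^2\leq\frac N{16}\,,
\end{align}
where the last two steps use $(w-Ng/2)^2\geq0$ and $|g|\leq\frac12$.
\end{proof}

Take $N=K_\eps(Y|Z)_P$.
Every function into a set of size $N+1$ has $\Delta_f>\eps$, so the lemma applies to a uniformly random one.
Choose $s=\eta/2$ and multiply the resulting test by $(\eps-\eta)/(\eps-\eta/2)\leq1$.
The product is feasible for $\beta_{\eps-\eta}$, and since $\eps-\eta/2\geq\eta/2$,
\begin{align}
\label{eq:scale}
\beta_{\eps-\eta}(P_{YZ},\id_Y{\times}Q_Z)\leq\frac{\eps-\eta}{\eps-\eta/2}\cdot\frac N{8\eta}\leq\frac{\eps-\eta}{4\eta^2}\,N\,.
\end{align}
This is \eqref{eq:forward}, and Theorem~\ref{thm:PA} is proved.\qed

\medskip
As in \cite{renes}, any two-universal family attains the bound, random linear maps included.
Indeed, \eqref{eq:scale} holds with $N=K-1$ for any such family with $\E\Delta_f\geq\eps$.
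Hence $\E\Delta_f<\eps$ whenever $K-1$ is smaller than the right-hand side of \eqref{eq:forward}.

\subsection{Comparison of the proofs}
\label{sec:comparison}
The shortest earlier derivation of \eqref{eq:forward} that we know of is the one in \cite[\S3.3]{renes}, which starts from \cite[Lemma 2]{ysp}.
Once the proof of that lemma is included, it has the same five stages as the direct argument of \cite[\S3.2]{renes}:
\begin{enumerate}
\item Split $P_{YZ}$ at a threshold on the ratio $P_{YZ}/Q_Z$, and pay for the part above it by the triangle inequality.
\item Bound the $\ell_1$ distance for the remainder by an $\ell_2$ distance weighted with $Q_Z^{-1}$.
\item Move the average over $f$ inside the square root by Jensen's inequality.
\item Evaluate the second moment using two-universality, and bound it using the threshold.
\item Relate the threshold to $\beta_\alpha$ by means of likelihood-ratio tests.
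\end{enumerate}
Of these, only the evaluation of a second moment appears above, in \eqref{eq:moments}.
The rest is replaced by the formula \eqref{eq:test}, the line \eqref{eq:square}, and a rescaling.
The saving is possible because $\beta_\alpha$ is a minimum: to bound it from above one needs a feasible test, and nothing about the optimal one.
The estimate \eqref{eq:square} uses no property of $P_{YZ}$ and does not involve $Q_Z$.
Thus one test serves for every $Q_Z$, and zeros of $Q_Z$ or ties in the likelihood ratio need no attention.

A second route to Lemma~\ref{lem:list} goes through \cite{rc}.
For collision probability exactly $1/K$, Regula and Cheng show that $\E\Delta_f$ is at most the largest value of $\langle M,P_{YZ}\rangle$ over tests $M$ with $\langle M^2,\id_Y{\times}Q_Z\rangle\leq K/4$ for all $Q_Z$, and they allow $Z$ to be quantum.
Since $(M-s)_+\leq M^2/(4s)$, this implies the lemma for such families, with $K$ in place of $N$.
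They introduce their inequality as a reformulation of the leftover hash lemma of \cite{rt}, which rests on a variational formula for a measured smooth collision divergence.
They also connect it to noncommutative Khintchine inequalities, where pairing a bounded operator with orthogonal random variables, as in \eqref{eq:moments}, is a standard device~\cite{hm}.
Our contribution is the direct argument. We do not claim bounds stronger than those that can be extracted from \cite{rt,rc}.

On the converse side the gain is smaller, as short proofs were already available~\cite{rw,ysp}.
The single distinguisher above replaces the reverse channel, the data processing inequality, and the comparison of $\beta_\alpha$ with $\delta$ used in \cite{renes}.

\section{Reusing the test}
\label{sec:more}

\subsection{A sharper bound}
The rescaling in \eqref{eq:scale} serves only to match the form of the bound in \cite{renes}.
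Omitting it and taking $s=\eta$ gives
\begin{align}
\label{eq:sharper}
K_\eps(Y|Z)_P\geq16\,\eta\,\beta_{\eps-\eta}(P_{YZ},\id_Y{\times}Q_Z)\qquad\text{for }0<\eta<\eps\,.
\end{align}
The prefactor is now linear in $\eta$.
The constant 16 cannot be increased in this unrounded form.
For if $Y$ and $Z$ are constant, then $\Delta_f=1-1/K$ and so $K_\eps(Y|Z)_P=1$ for $\eps<1/2$.
Meanwhile $\beta_\alpha=\alpha$, and at $\eta=\eps/2$ the right-hand side is $4\eps^2$, which tends to 1 as $\eps\to1/2$.

\subsection{Quantum side information}
Renes shows by example that \eqref{eq:converse} fails for quantum $Z$, and leaves open whether his achievability argument can be extended.
The obstacle there is that the test used to split the source need not commute with it.
Since we do not split the source, the obstacle does not arise.
Tests are now operators $0\leq\Lambda\leq\id$, with $\id$ the identity, and $\langle\Lambda,\rho\rangle=\tr[\Lambda\rho]$.

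\begin{prop}
\label{prop:quantum}
The bounds \eqref{eq:forward} and \eqref{eq:sharper} hold with $P_{YZ}$ replaced by any finite-dimensional state $\rho_{YZ}=\sum_y\ketbra y\otimes\rho_y$ and $Q_Z$ by any density operator $\sigma_Z$.
\end{prop}
\begin{proof}
Discarding $Z$ cannot increase $\Delta_f$, so $N=K_\eps(Y|Z)_\rho$ is finite by \eqref{eq:converse}.
Let $f$ be a uniformly random function into a set of size $K=N+1$, and keep $U$ and $e_y$ as before.
The states compared in $\Delta_f$ are block diagonal in $v$, so an optimal distinguisher is given by operators $0\leq\Gamma_f(v)\leq\id$ on $Z$.
For $s>0$ define the Hermitian operators
\begin{align}
a_y=\E[\Gamma_f(f(y))-\Gamma_f(U)]\,,\quad
\Lambda_y=(a_y-s\id)_+\,,\quad
g=\Gamma_f(U)-\tfrac12\id\,,\quad
w=\sum_ye_y\Lambda_y\,.
\end{align}
Since $a_y\leq\id$ and $\Lambda_y$ is a function of $a_y$, we have $0\leq\Lambda_y\leq\id$, $\Lambda_y\geq a_y-s\id$, and $s\Lambda_y=a_y\Lambda_y-\Lambda_y^2$.
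Thus $\Lambda=\sum_y\ketbra y\otimes\Lambda_y$ is a test with $\langle\Lambda,\rho_{YZ}\rangle\geq\E\Delta_f-s\geq\eps-s$.

The $e_y$ are scalars, and for this $f$ they are orthogonal.
Hence $\E[gw]=\E[wg]=\sum_ya_y\Lambda_y$ and $\E w^2=N\sum_y\Lambda_y^2$.
Expanding $\E(w-Ng/2)^2\geq0$ gives $s\sum_y\Lambda_y\leq\frac N4\E g^2\leq\frac N{16}\id$, and so $\langle\Lambda,\id_Y\otimes\sigma_Z\rangle\leq N/(16s)$.
Taking $s=\eta$ proves \eqref{eq:sharper}.
Taking $s=\eta/2$ and rescaling as in \eqref{eq:scale} proves \eqref{eq:forward}.
\end{proof}

\section{Discussion}
Both hypothesis-testing bounds on privacy amplification come from explicit maps between tests.
A maximum over preimages turns a list into a distinguisher, and an average over hash functions turns distinguishers into a list.
This also accounts for the different behavior of the two bounds when $Z$ is quantum.
Operators can be averaged, and a single operator has a positive part, but several operators generally have no maximum.
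A quantum converse with additional loss can be found in \cite{rt}.

Proposition~\ref{prop:quantum} applies to any family with collision probability exactly $1/K$.
For general two-universal families the argument does not go through as written, because the cross terms $\Lambda_y\Lambda_{y'}+\Lambda_{y'}\Lambda_y$ in $w^2$ need not be positive.
Tan, Regula, and Tomamichel extend the bound of \cite{rt} to such families at the cost of one bit of key~\cite{trt}.
We do not know whether they attain \eqref{eq:sharper} for quantum $Z$ with no loss.

\end{document}
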